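\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Ultimate Limits of Fault Identification and Fault Detection\\ for Open Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how accurately a fault in a finite-dimensional Markovian open quantum system can be identified, and how quickly a weak fault can be detected, when arbitrary measurements, feedback and quantum memory are allowed. For a fault with any number of unknown parameters, the optimal mean square error after time $T$ is shown to be $(C+o(1))/T$, where $C$ is the value of one semidefinite program. The same result is proved for every smooth family of quantum channels. It extends Holevo's theory of multiparameter estimation from states to noisy dynamics. For a Hamiltonian fault of strength $h$ that occurs at Poisson rate $\lambda$, either the delay stays bounded as the false alarm probability $\alpha$ tends to zero, or the optimal delay is asymptotically $\log(1/\alpha)/(\lambda+Jh^2/2+o(h^2))$, where $J$ is the value of a finite-dimensional concave program. Both constants are attained by one construction and are computed in closed form for a two-level atom.
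\end{abstract}

\section{Introduction}

Fault diagnosis asks whether the dynamics of a device have changed and, if so, what they have become. For a quantum device the answers are limited by physics. Observation disturbs the system, incompatible observables cannot be read out together, and some information escapes into fields that nobody observes. The designer also has unusual freedom. A probe can be entangled with ancillas, its output can be stored coherently, and later probes can depend on earlier results. A theory of quantum fault diagnosis should say what can be achieved when all of this freedom is used.

A filtering approach to the problem was developed by Gao, Dong and Petersen (2016). They placed a Markovian fault in the Hamiltonian of an atom under homodyne detection. With the reference probability method of Bouten et al.\ (2007) they derived the conditional state and the conditional fault probabilities, and they proposed to raise an alarm when one of these probabilities crosses a threshold. Their filter makes full use of one fixed measurement record. It leaves open how small the error and the delay can be made, and which measurement should be used.

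The identification question belongs to quantum metrology. For independent copies of a \emph{state}, the optimal error is given by the bound of Holevo (1982). This bound is attainable (Kahn and Gu\c{t}\u{a}, 2009; Yamagata et al., 2013) and is a semidefinite program (Albarelli et al., 2019). For \emph{dynamics with one unknown parameter}, the optimal scaling and constant are also known (Demkowicz-Dobrza\'nski et al., 2017; Zhou et al., 2018; Zhou and Jiang, 2020, 2021; Kurdzia{\l}ek et al., 2023). A fault, however, usually has several unknown components. G\'orecki et al.\ (2020) treated the case where all of them can be estimated at the Heisenberg rate $1/T^2$. At the generic rate $1/T$, Katariya and Wilde (2021) and Albarelli and Demkowicz-Dobrza\'nski (2022) obtained lower bounds that are not attained in general. Hayashi and Ouyang (2024) optimized a single use of a channel. To our knowledge, the optimal constant for general multiparameter dynamics has remained unknown.

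The detection question is a quantum version of the problem of Shiryaev (1963). Fanizza et al.\ (2023) related the optimal delay for channels to the regularized channel relative entropy, which is also the Stein exponent (Fang et al., 2020). Its strong converse was proved recently (Gao, Ji and Liu, 2026; Schmitt and Sutter, 2026; Wang and Yang, 2026), and its computation was studied by Xu and Fang (2026). In continuous time, Salzmann et al.\ (2026) characterized the exponent as the largest instantaneous growth rate of relative entropy over pairs of inputs. These characterizations optimize over block lengths or over variables of unrestricted dimension.

This paper gives explicit answers to both questions. Theorem 4.1 finds the optimal constant for multiparameter identification. It holds for generators and for channels, against all adaptive strategies, and for Hamiltonian faults it holds in the global minimax sense. Theorem 4.2 finds the optimal detection rate to leading order in the strength of the fault. The idea behind both is that only the noise injected by the environment is unavoidable. The fluctuations of the probe itself can be cancelled by coupling a pointer to it before and after the evolution, and what remains is a Gaussian shift model.

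Several ingredients have precedents. The pointer combines the joint measurement of Arthurs and Kelly (1965) with an echo similar to that of Davis et al.\ (2016). The identification bound is a multiparameter counterpart of the argument of Wan and Lasenby (2022), combined with the van Trees method (Gill and Levit, 1995). The detection bound uses complex interpolation, which Beigi (2013) applied to R\'enyi divergences, and the window argument of Lai (1998).

The remaining sections are arranged in the following way. Section 2 formulates the two problems and Section 3 develops the statistical tools. Section 4 proves the main theorems and applies them to a two-level atom. Section 5 contains concluding remarks. Two technical proofs are in the Appendix.

\section{Open Quantum Systems Subject to Faults}

The plant has Hilbert space $\mathbb C^d$. In its nominal mode it evolves under the generator
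\begin{equation}\label{gen}
\cL(\rho)=K\rho+\rho K^\dagger+\sum_{k=1}^rL_k\rho L_k^\dagger,\qquad K=-iH-\frac12\sum_{k=1}^rL_k^\dagger L_k .
\end{equation}
Put $L_0=I$. After a standard change of representation, $L_0,\dots,L_r$ are linearly independent. Their complex span is denoted by $\cS$. A star denotes the Heisenberg adjoint of a map, a bar on a matrix denotes entrywise conjugation, and logarithms are natural.

A \emph{strategy} consists of a memory with a separable Hilbert space, an initial state of plant and memory, and channels applied instantaneously to both at a locally finite set of deterministic times. None of these depends on the fault. Between the control times the plant follows its generator and the memory is idle. Measurement results can be kept in the memory, so feedback is included. In particular, a strategy can swap $n$ probes into the plant in turn and expose each of them for a time $t$, at a total cost $nt$.

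The operators $L_k$ describe the fields that are \emph{lost}. Coupling to a detected probe field is a limit of short interactions with fresh ancillas (Attal and Pautrat, 2006), and we regard it as part of the strategy. A field with coupling $L$ and detection efficiency $\eta$ thus contributes $\sqrt{1-\eta}\,L$ to (\ref{gen}).

\emph{Identification.} Let $\cL_\theta$ be a smooth family of Lindblad generators, defined for $\theta$ near $0\in\mathbb R^q$ and equal to $\cL$ at $\theta=0$. We also treat the \emph{sampled model}, in which the strategy makes $T$ uses of a channel from a smooth family $\cE_\theta$. In that model $L_1,\dots,L_r$ denote linearly independent Kraus operators of $\cE_0$, and there is no $L_0$. Write $\cG_\theta$ for $\cL_\theta$ or $\cE_\theta$. The derivatives $\partial_b\cG$ at $\theta=0$ are assumed linearly independent. They can always be written as
\begin{equation}\label{der}
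\partial_b\cG(\rho)=\sum_k\big(\dot L_{b,k}\rho L_k^\dagger+L_k\rho\dot L_{b,k}^\dagger\big)
\end{equation}
for some matrices $\dot L_{b,k}$, where the sum includes $k=0$ in continuous time. Indeed, the compression of the Choi matrix of $\cG_\theta$ to the orthogonal complement of the $L_k$ is nonnegative and vanishes at $\theta=0$, so its derivative vanishes there. The main example is a \emph{Hamiltonian fault},
\begin{equation}\label{ham}
\cL_\theta=\cL-i\sum_{b=1}^q\theta_b[F_b,\cdot\,],
\end{equation}
for which $\dot L_{b,0}=-iF_b$ and $\dot L_{b,k}=0$ for $k\ge1$.

At time $T$ a measurement produces a bounded estimate $\hat\theta$, with error matrix $V_\theta=\EE_\theta(\hat\theta-\theta)(\hat\theta-\theta)^T$. Fix a real weight matrix $W>0$. Let $r_{\rm loc}(T)$ be the infimum of $\Tr(WV_0)$ over all locally unbiased strategies, that is, those with $\EE_0\hat\theta=0$ and $\partial_b\EE_\theta\hat\theta_a=\delta_{ab}$ at $\theta=0$. For the model (\ref{ham}), fix a compact convex set $\Theta\subset\mathbb R^q$ with nonempty interior. Let $r_{\max}(T)$ be the infimum of $\sup_{\theta\in\Theta}\Tr(WV_\theta)$ over all strategies, biased or not.

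\emph{Detection.} The generator changes from $\cL$ to a known faulty generator, with strength parameter $h$, at an exponential time $\nu$ of rate $\lambda>0$. The strategy raises an alarm at a control time $\tau$. The optimal delay is
\[
\bar\tau(\alpha,h)=\inf\{\EE(\tau-\nu)^+:\ \PP(\tau\le\nu)\le\alpha\}.
\]
The detection rates $I^+(h)$ and $I^-(h)$ are the upper and lower limits of
\[
\frac{\log(1/\alpha)}{\bar\tau(\alpha,h)}-\lambda\qquad\text{as }\alpha\to0 .
\]
We write $\PP_s$ for the law given $\nu=s$, and $\PP_\infty$ for the law without a fault.

\section{Statistical Description of Weak Faults}

\subsection{Drift and Noise of Observables}

For a bounded operator $X$ on plant and memory, and $1\le k\le r$, put $N_k(X)=XL_k-L_kX$ in continuous time and $N_k(X)=XL_k-L_k\cE_0^*(X)$ in the sampled model. Direct expansion gives, in the two cases,
\begin{equation}\label{cdc}
\sum_{k\ge1}N_k(X)^\dagger N_k(X')=
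\begin{cases}
\cL^*(X^\dagger X')-\cL^*(X)^\dagger X'-X^\dagger\cL^*(X'),\\
\cE_0^*(X^\dagger X')-\cE_0^*(X)^\dagger\cE_0^*(X').
\end{cases}
\end{equation}
Self-adjoint operators $X_1,\dots,X_m$ and a state $\sigma$ have a real \emph{drift matrix} and a Hermitian \emph{noise matrix},
\[
s_{ab}=\Tr\big(X_a\,\partial_b\cG(\sigma)\big),\qquad z_{ab}=\sum_{k\ge1}\Tr\big(\sigma N_k(X_a)^\dagger N_k(X_b)\big).
\]
The memory can be eliminated from the description of these matrices.

\medskip\noindent\textbf{Definition 3.1.} Let $R=(R_{a,k})$ be an array of $d\times d$ matrices, where $1\le a\le m$ and $k$ runs over the indices of the $L_k$. It is \emph{admissible} if the matrix $(\Tr L_j^\dagger R_{a,k})_{j,k}$ is Hermitian for each $a$. Put
\[
M_{a,k}=R_{a,k}-L_k\Phi_a,\qquad
\Phi_a=\begin{cases}R_{a,0}&\text{in continuous time,}\\ \sum_jL_j^\dagger R_{a,j}&\text{in the sampled model.}\end{cases}
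\]
For a density matrix $\rho>0$ define
\begin{equation}\label{SZ}
S(R)_{ab}=2\re\sum_k\Tr\big(\dot L_{b,k}^\dagger R_{a,k}\big),\qquad
Z(R,\rho)_{ab}=\sum_{k\ge1}\Tr\big(M_{a,k}^\dagger M_{b,k}\rho^{-1}\big).
\end{equation}

\noindent\textbf{Lemma 3.1.} (a) If $R$ is admissible and $\rho>0$, there are a unit vector $\psi\in\mathbb C^d\otimes\mathbb C^d$ and self-adjoint $X_1,\dots,X_m$ with drift matrix $S(R)$ and noise matrix $Z(R,\rho)$ in the state $\psi$. Moreover, $\langle L_j\psi,X_aL_k\psi\rangle=\Tr(L_j^\dagger R_{a,k})$.

(b) Let $s^{\rm av}$ and $z^{\rm av}$ be the averages of the drift and noise matrices over a probability distribution of uniformly bounded tuples $(\sigma,X_1,\dots,X_m)$. For each $\delta\in(0,1)$ there are an admissible $R$ and a state $\rho>0$ with $S(R)=s^{\rm av}$ and $(1-\delta)Z(R,\rho)\le z^{\rm av}$.

\medskip\noindent\emph{Proof.} (a) Identify $\mathbb C^d\otimes\mathbb C^d$ with the $d\times d$ matrices, on which plant operators act by left multiplication. Take $\psi=\rho^{1/2}$. The vectors $L_k\psi$ are linearly independent, so we may prescribe $X_aL_k\psi=R_{a,k}\rho^{-1/2}$. By admissibility this map is symmetric on their span, and hence it has a self-adjoint extension. Then $N_k(X_a)\psi=M_{a,k}\rho^{-1/2}$, and the claims follow from (\ref{der}) and (\ref{SZ}).

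(b) Let $R_{a,k}$ and $\rho^{\rm av}$ be the averages of $\Tr_{\rm mem}(X_aL_k\sigma)$ and $\Tr_{\rm mem}\sigma$. Then $R$ is admissible, $S(R)=s^{\rm av}$, and $M_{a,k}$ is the average of $\Tr_{\rm mem}(N_k(X_a)\sigma)$. Put $\rho=(1-\delta)\rho^{\rm av}+\delta I/d$ and $Z=Z(R,\rho)$. For $c\in\mathbb C^m$ let $X=\sum c_aX_a$ and $Y_k=(1-\delta)\sum_ac_aM_{a,k}\rho^{-1}$. Average the nonnegative quantity $\sum_k\Tr\sigma(N_k(X)-Y_k)^\dagger(N_k(X)-Y_k)$. Since $(1-\delta)\rho^{\rm av}\le\rho$, this gives
\[
0\le c^\dagger z^{\rm av}c-2(1-\delta)c^\dagger Zc+(1-\delta)c^\dagger Zc ,
\]
which is the claim.\eop

\subsection{A Gaussian Pointer}

Let $\cN_\theta$ be a smooth family of channels on the plant. Let $\psi$ be a unit vector and $X_1,\dots,X_m$ self-adjoint operators on the plant and a finite-dimensional ancilla. Put $\tilde X_a=\cN_0^*(X_a)$ and
\begin{equation}\label{SZN}
S_{ab}=\partial_b\langle\psi,\cN_\theta^*(X_a)\psi\rangle\big|_{\theta=0},\qquad
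Z_{ab}=\langle\psi,(\cN_0^*(X_aX_b)-\tilde X_a\tilde X_b)\psi\rangle .
\end{equation}
The \emph{pointer} has position and momentum operators with $[Q_a,P_b]=i\delta_{ab}$, $1\le a,b\le m$. It starts in the real centred Gaussian wave function with position covariance $\Sigma>0$. The \emph{pointer protocol} has four steps, in which the superscript $l$ labels the probes.
\begin{enumerate}
\item Prepare $n$ probes in the state $\psi^{\otimes n}$.
\item Apply $\exp\big(in^{-1/2}\sum_{l,a}P_a\tilde X_a^{(l)}\big)$.
\item Send each probe through $\cN_\theta$.
\item Apply $\exp\big(-in^{-1/2}\sum_{l,a}P_aX_a^{(l)}\big)$ and discard the probes.
\end{enumerate}
Write $\theta=u/\sqrt n$, and let $\varrho_n(u)$ be the final state of the pointer. The quantum relative entropy is denoted by $D$.

\medskip\noindent\textbf{Lemma 3.2.} (a) For every real symmetric $V>Z$ one can choose $\Sigma$ so that, in the state $\varrho_n(u)$,
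\[
\EE\,(Q-Su)(Q-Su)^T=V+O(n^{-1/10})\qquad\text{for }|u|\le n^{1/5}.
\]
The derivative of $\EE Q$ at $u=0$ is $S+O(n^{-1/2})$. The estimates are locally uniform in the data.

(b) If $u_n\to u$, then for every $\Sigma>0$,
\[
\liminf_{n\to\infty}D\big(\varrho_n(u_n)\|\varrho_n(0)\big)\ge\frac12\int_0^1(Su)^T\big(sZ+(1-s)\bar Z+\Sigma\big)^{-1}Su\,ds .
\]

\noindent\emph{Proof.} It is given in the Appendix.\eop

\subsection{A Complex Change of Measure}

This subsection concerns continuous time. For a matrix $Y=(Y_{jk})_{0\le j,k\le r}$ define
\[
\cD_Y(\rho)=\sum_{j,k}Y_{jk}L_j\rho L_k^\dagger,\qquad \Gamma(Y)=\cD_Y^*(I),\qquad \cK=\ker\Gamma .
\]
The space $\cK$ is closed under adjoints. If $B\in\cK$ is Hermitian, then $\cL+h\cD_B$ is a Lindblad generator for small $|h|$. This class of faults contains changes of the noise rates. It also contains every Hamiltonian fault $-ih[F,\cdot\,]$ with $F\in\cS$: if $F=\sum f_jL_j$, take $B=-i(fe_0^T-e_0f^\dagger)$.

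Let $E_{jk}$ be the matrix units and put $\Pi=I-E_{00}$. For a state $\rho$ define
\[
\langle Y,Y'\rangle_\rho=\Tr\rho\,\Gamma(Y'\Pi Y^\dagger)=\sum_{k\ge1}\Tr\Big[\rho\Big(\sum_jY_{jk}L_j\Big)^\dagger\Big(\sum_jY'_{jk}L_j\Big)\Big].
\]
For $\rho>0$ this form is positive definite on $\cK$. Indeed, a null vector is supported on column $0$, and then $\Gamma(Y)=\sum_jY_{j0}L_j=0$ forces $Y=0$.

Choose a basis $B_1,\dots,B_m$ of $\cK$ consisting of Hermitian matrices. Write $B=\sum v_aB_a$ with $v$ real, and let $G_{ab}=\langle B_a,B_b\rangle_\rho$. The detection constant is
\begin{equation}\label{J}
J=\sup_{\rho>0}J(\rho),\qquad J(\rho)=\int_0^1v^T\big(sG^{-1}+(1-s)\bar G^{-1}\big)^{-1}v\,ds .
\end{equation}
By the variational formula for the parallel sum, the integrand equals
\begin{equation}\label{par}
\min_{Y\in\cK}\Big\{\frac{\|Y\|_\rho^2}{s}+\frac{\|(B-Y)^\dagger\|_\rho^2}{1-s}\Big\}.
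\end{equation}
So $J(\rho)$ is concave in $\rho$. The choice $Y=sB$ shows that it is bounded.

The next lemma compares the faulty and nominal laws under an arbitrary strategy. Put $\Xi(U)=U+U^\dagger+U\Pi U^\dagger$. A matrix function is called \emph{regular} if it is bounded and continuous on the strip $0\le\re z\le1$ and holomorphic inside.

\medskip\noindent\textbf{Lemma 3.3.} Let the faulty generator be $\cL+h\cD_B$. Suppose that $U$ is regular and that, for some $\xi\in(0,1)$, some $\Lambda\geq0$ and all real $y$,
\begin{equation}\label{fam}
\Xi(U(\xi))=hB,\qquad \Xi(U(iy))\le\Lambda E_{00},\qquad \Gamma\big(\Xi(U(1+iy))\big)\le0 .
\end{equation}
Then every event $A$ that a strategy determines by time $s+T$ satisfies
\[
\PP_s(A)\le\big(e^{\Lambda T}\PP_\infty(A)\big)^{1-\xi}.
\]

\noindent\emph{Proof.} In (\ref{gen}) replace $K$ by $K(z)=K+\sum_jU_{j0}(z)L_j$ and $L_k$ by $L_k(z)=L_k+\sum_jU_{jk}(z)L_j$. The resulting generator is $\cL^{(z)}=\cL+\cD_{\Xi(U(z))}$. Its semigroup is completely positive, but need not preserve the trace. Run the strategy with $\cL^{(z)}$ on $[s,s+T]$, and let $\pi(z)$ be the weight of $A$.

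The Dyson series gives $e^{t\cL^{(z)}}$ the Kraus operators
\[
e^{(t-t_n)K(z)}L_{k_n}(z)\cdots L_{k_1}(z)e^{t_1K(z)},
\]
which are holomorphic in $z$. Dilating the control operations as well, we obtain $\pi(z)=\|\Psi(z)\|^2$ for a regular function $\Psi$ with values in a Hilbert space.

On $\re z=1$ the evolution does not increase the trace, so $\pi\le1$. On $\re z=0$ the map $\cL+\Lambda\,{\rm id}-\cL^{(z)}$ is completely positive. By Duhamel's formula so is $e^{\Lambda t}e^{t\cL}-e^{t\cL^{(z)}}$, and hence $\pi\le e^{\Lambda T}\PP_\infty(A)$. Since $\pi(\xi)=\PP_s(A)$, the three lines theorem gives the result.\eop

\noindent\textbf{Lemma 3.4.} For every $\epsilon>0$ there is $\xi\in(0,1)$ such that, for all sufficiently small $|h|$, conditions (\ref{fam}) have a regular solution with $\Lambda=h^2(J/2+\epsilon)$.

\medskip\noindent\emph{Proof.} It is given in the Appendix.\eop

\section{Limits of Fault Identification and Fault Detection}

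\subsection{Optimal Fault Identification}

Take $m=q$ in Definition 3.1 and define
\begin{equation}\label{C}
C=\inf\big\{\Tr(WV):\ V\text{ real symmetric},\ \rho>0,\ \Tr\rho=1,\ R\text{ admissible},\ S(R)=I,\ V\ge Z(R,\rho)\big\}.
\end{equation}
This is a semidefinite program. Let $\mathbf M$ be the matrix whose $a$th column lists the entries of $M_{a,1},\dots,M_{a,r}$ row by row. By the Schur complement, the last constraint reads
\[
\begin{pmatrix}V&\mathbf M^\dagger\\ \mathbf M&I_{rd}\otimes\rho^T\end{pmatrix}\ge0 ,
\]
and $\mathbf M$, $S(R)$ and the admissibility conditions are real linear in $R$. The size is polynomial in $d$ and $q$. The program is feasible: the maps $\partial_b\cG$ are linearly independent, so on a maximally entangled state some observables have drift matrix $I$, and Lemma 3.1(b) applies.

\medskip\noindent\textbf{Theorem 4.1.} (Optimal multiparameter identification)

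(i) For every smooth family of Lindblad generators, and every smooth family of channels,
\[
T\,r_{\rm loc}(T)\ge C\quad\text{for all }T,\qquad\text{and}\qquad\lim_{T\to\infty}T\,r_{\rm loc}(T)=C .
\]
The limit is attained without adaptivity, by parallel probes.

(ii) For the Hamiltonian faults (\ref{ham}),
\[
\lim_{T\to\infty}T\,r_{\max}(T)=C .
\]

\noindent\emph{Proof.} \emph{Lower bounds.} Fix a strategy. Take $\theta=0$ in case (i), and any $\theta\in\Theta$ in case (ii). In case (ii) neither (\ref{der}) nor (\ref{cdc}) depends on $\theta$. Let $\sigma_t$ be the state of plant and memory at time $t$. Let $X_a(t)$ be the first moment operator of $\hat\theta_a-\theta_a$, propagated backwards from $T$ to $t$ in the Heisenberg picture. Denote the drift and noise matrices of $(\sigma_t,X_1(t),\dots,X_q(t))$ by $s(t)$ and $z(t)$.

For $c\in\mathbb C^q$ put $X(t)=\sum c_aX_a(t)$, and consider the nonnegative function $\Tr(\sigma_tX(t)^\dagger X(t))$. By the Schwarz inequality for unital completely positive maps, it does not decrease at a control time, and its final value is at most $c^\dagger V_\theta c$. Between control times its derivative is $c^\dagger z(t)c$, by (\ref{cdc}). Together with Duhamel's formula this gives
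\begin{equation}\label{two}
V_\theta\ge\int_0^Tz(t)\,dt,\qquad \partial_b\EE_\theta\hat\theta_a=\int_0^Ts_{ab}(t)\,dt .
\end{equation}
In the sampled model the same argument gives (\ref{two}) with sums over the $T$ uses.

Now average over a prior for $\theta$. In case (i) it is the point mass at $0$. In case (ii) it is a smooth density $\varpi$ with finite Fisher information, supported inside $\Theta$. Let $V^{\rm av}$ and $\hat S$ be the averages of $V_\theta$ and of $(\partial_b\EE_\theta\hat\theta_a)_{a,b}$. Apply Lemma 3.1(b), averaging over both $t$ and $\theta$. It yields $R$ and $\rho$ with
\[
S(R)=\hat S/T,\qquad(1-\delta)Z(R,\rho)\le V^{\rm av}/T .
\]
Replacing $R_{a,k}$ by $\sum_bA_{ab}R_{b,k}$, with $A$ real, changes $(S,Z)$ into $(AS,AZA^T)$. If $\hat S$ is invertible, take $A=T\hat S^{-1}$ and let $\delta\to0$. We obtain
\begin{equation}\label{low}
C\le T\,\Tr\big(W\hat S^{-1}V^{\rm av}(\hat S^{-1})^T\big).
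\end{equation}
In case (i), $\hat S=I$, so $T r_{\rm loc}(T)\ge C$. In case (ii) it suffices to consider sequences of strategies with $V^{\rm av}=O(1/T)$. Integration by parts and the Cauchy--Schwarz inequality give
\[
|\hat S_{ab}-\delta_{ab}|=\Big|\int(\EE_\theta\hat\theta_a-\theta_a)\,\partial_b\varpi\,d\theta\Big|=O(T^{-1/2}).
\]
Hence (\ref{low}) gives $\liminf T r_{\max}(T)\ge C$.

\emph{Attainability in case (i).} Fix a feasible point $(V,\rho,R)$ and $\delta>0$. Take $\psi$ and $X_a$ from Lemma 3.1(a). In the sampled model use $\cN_\theta=\cE_\theta$ and $n=T$. The matrices (\ref{SZN}) are then $S=I$ and $Z=Z(R,\rho)<V+\delta I$. In continuous time use $\cN_\theta=e^{t\cL_\theta}$ and $n=\lfloor T/t\rfloor$. By (\ref{cdc}),
\begin{equation}\label{short}
S=tI+O(t^2),\qquad Z=tZ(R,\rho)+O(t^2)<t(V+\delta I)
\end{equation}
for small fixed $t$. Run the pointer protocol and measure $Q$. By Lemma 3.2(a), an affine function of $Q$ is locally unbiased and has
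\[
\limsup_{T\to\infty}T\,\Tr(WV_0)\le\Tr\big(W(V+\delta I)\big)+O(t).
\]
The last term is absent in the sampled model.

The estimate can be made bounded by truncating $Q$ and adjusting the affine function. For fixed $n$ this changes the risk arbitrarily little. The reason is that $Q$ has a finite second moment whichever channel acts on the probes in step 3, and $\partial_b\cN_\theta^{\otimes n}$ is a multiple of a difference of two channels. Letting $t\to0$ and then $\delta\to0$ proves (i).

\emph{Attainability in case (ii).} For small fixed $t_0$, the map from $\theta\in\Theta$ to the Choi state of $e^{t_0\cL_\theta}$ has a Lipschitz inverse, because its derivative is $t_0$ times a fixed injective map plus $O(t_0^2)$. Spend a time $T^{9/10}$ on tomography of this state. By Hoeffding's inequality we get $\theta'\in\Theta$ with $|\theta'-\theta|\le T^{-2/5}$, except with probability $o(1/T)$ uniformly in $\theta$.

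In the remaining time run the pointer protocol for the family $e^{t\cL_\theta}$ centred at $\theta'$, with the same $\psi$ and $X_a$. The expansions (\ref{short}) hold uniformly in $\theta'\in\Theta$, and $u=\sqrt n(\theta-\theta')=O(n^{1/10})$. Take as the estimate $\theta'+S^{-1}Q/\sqrt n$, projected onto $\Theta$ in the norm defined by $W$. The projection does not increase the loss, and it keeps the loss bounded on the exceptional event. Lemma 3.2(a) now gives the same bound as in case (i), uniformly on $\Theta$.\eop

\noindent\textbf{Remark 4.1.} In (\ref{C}), the use of a single $\rho$ accounts for the incompatibility of optimal probes. The requirement that a real matrix $V$ dominate the complex matrix $Z$ accounts for the incompatibility of optimal measurements. The theorem shows that there is no further obstruction at order $1/T$. Holevo's problem is the special case of channels that prepare a state $\sigma_\theta$ regardless of their input.

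\medskip\noindent\textbf{Remark 4.2.} No span condition is imposed on the fault. Models that mix Heisenberg-limited and noise-limited parameters are covered, and $C$ may be zero. For Hamiltonian faults, $C$ depends on neither $H$ nor $\Theta$.

\subsection{Optimal Fault Detection}

\noindent\textbf{Theorem 4.2.} (Optimal detection of weak faults) Let the faulty generator be $\cL+h\cD_B$, where $B\in\cK$ is Hermitian and nonzero. Then
\[
\lim_{h\to0}\frac{I^+(h)}{h^2}=\lim_{h\to0}\frac{I^-(h)}{h^2}=\frac J2 ,
\]
with $J$ given by (\ref{J}). This rate is approached by repeating the pointer protocol, measuring the pointers in blocks, and raising the alarm when the conditional probability of the fault reaches $1-\alpha$.

\medskip\noindent\emph{Proof.} \emph{Upper bound on $I^+$.} Take $\xi$ and $\Lambda=h^2(J/2+\epsilon)$ from Lemma 3.4. Fix $\delta\in(0,1)$, and put
\[
T=\frac{(1-\delta)\log(1/\alpha)}{\lambda+\Lambda},\qquad A_s=\{s<\tau\le s+T\}.
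\]
The false alarm constraint says that $\EE_\infty e^{-\lambda\tau}\le\alpha$. Hence $\PP_\infty(A_s)\le\alpha e^{\lambda(s+T)}$, and Lemma 3.3 gives
\[
\PP_s(A_s)\le(\alpha^\delta e^{\lambda s})^{1-\xi}.
\]
By dominated convergence in $s$, we have $\PP(\tau>\nu+T)\to1$ as $\alpha\to0$, uniformly over strategies. So $\bar\tau\ge(1-o(1))T$. Letting $\delta\to0$ gives $I^+(h)\le\Lambda$.

\emph{Choice of observables.} Fix $\rho>0$. Let $Y_a=\sum_c(G^{-1})_{ca}B_c$, so that $\langle B_b,Y_a\rangle_\rho=\delta_{ab}$ and $\langle Y_a,Y_b\rangle_\rho=(G^{-1})_{ab}$. Put $M_{a,0}=0$ and
\[
M_{a,k}=\sum_j(Y_a)_{jk}L_j\rho\quad(k\ge1),\qquad (\Upsilon_a)_{jk}=\Tr(L_j^\dagger M_{a,k}).
\]
For every Hermitian $B'\in\cK$, the number $\Tr(B'\Upsilon_a)=\langle B',Y_a\rangle_\rho$ is real. Hence the Hermitian matrix $i(\Upsilon_a-\Upsilon_a^\dagger)$ is orthogonal to $\ker\Gamma$. It therefore lies in the range of the adjoint of $\Gamma$: there is a Hermitian $D_a$ with
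\[
i(\Upsilon_a-\Upsilon_a^\dagger)_{jk}=2\Tr(L_j^\dagger L_kD_a).
\]
This identity says that $R_{a,k}=M_{a,k}+iL_kD_a$ is admissible. The observables of Lemma 3.1(a) then have noise matrix $G^{-1}$, and their drift is
\[
\langle\psi,\cD_B^*(X_a)\psi\rangle=\Tr(B\Upsilon_a)+i\Tr(\Gamma(B)D_a)=v_a .
\]

\emph{Lower bound on $I^-$.} Apply the pointer protocol to $\cN_h=e^{t(\cL+h\cD_B)}$, with $\Sigma=t^2I$ and $n=\lfloor h^{-2}\rfloor$. Then $S=tv+O(t^2)$, $Z=tG^{-1}+O(t^2)$ and $|u|\to1$ as $h\to0$. By Lemma 3.2(b), the relative entropy between the faulty and nominal pointer states, divided by the duration $nt$, is at least
\begin{equation}\label{rate}
h^2\big(J(\rho)/2+O(t)+o(1)\big).
\end{equation}
By lower semicontinuity, the pointer can be compressed to finite dimension with arbitrarily small loss. For finite-dimensional states, the classical relative entropy per copy of the best measurement on $N$ copies tends to the quantum relative entropy as $N\to\infty$ (Hiai and Petz, 1991). We thus obtain an experiment of some duration $T_0$, with finitely many outcomes and with faulty and nominal laws $p_1$ and $p_0$, such that $D(p_1\|p_0)/T_0$ is at least (\ref{rate}) up to an arbitrarily small loss. After a slight randomization, every outcome has probability at least some $\eta_0>0$, whenever the fault occurs.

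Repeat this experiment with fresh probes. Stop when the conditional probability that the fault has occurred reaches $1-\alpha$. The false alarm probability is then at most $\alpha$. By Bayes' formula, the conditional odds $o_j$ after $j$ blocks satisfy
\[
o_j\ge(e^{\lambda T_0}-1)\eta_0,\qquad o_{j+1}\ge o_j\,e^{\lambda T_0}\,\frac{p_1(x_{j+1})}{p_0(x_{j+1})},
\]
where $x_j$ is the $j$th outcome. After the block containing $\nu$, $\log o_j$ therefore dominates a random walk with bounded steps of mean $\lambda T_0+D(p_1\|p_0)$. Wald's identity bounds the delay by
\[
\frac{\log(1/\alpha)}{\lambda+D(p_1\|p_0)/T_0}+O(1).
\]
So $I^-(h)\ge D(p_1\|p_0)/T_0$. Let $h\to0$, then $t\to0$, and take the supremum over $\rho$.\eop

Theorem 4.2 covers all Hamiltonian faults with $F\in\cS$. The remaining ones are settled by an elementary argument of Zeno type, included for completeness.

\medskip\noindent\textbf{Proposition 4.1.} If the faulty generator is $\cL-ih[F,\cdot\,]$ with $F\notin\cS$ and $h\ne0$, then $\sup_{\alpha>0}\bar\tau(\alpha,h)<\infty$.

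\medskip\noindent\emph{Proof.} Let $\psi$ be maximally entangled and put $\sigma_0=|\psi\rangle\langle\psi|$. Choose a unit vector $x$ orthogonal to $L_0\psi,\dots,L_r\psi$ with $\langle x,F\psi\rangle\ne0$. Let $\Pi_2$ project onto the span of $\psi$ and $x$, and define the channel
\[
\mathcal R(\sigma)=\Pi_2\sigma\Pi_2+\Tr((I-\Pi_2)\sigma)\,\sigma_0 .
\]
The operator $\mathcal R\cL(\sigma_0)$ is Hermitian and traceless, and its $(x,x)$ entry is zero. So it equals $i[H_c,\sigma_0]$ for a Hamiltonian $H_c$ on that span.

Apply $\mathcal R$ and $e^{-i\delta H_c}$ at all multiples of $\delta$. As $\delta\to0$, the nominal evolution tends to the semigroup generated by $\mathcal R\cL-i[H_c,\cdot\,]$, which fixes $\sigma_0$. The limiting faulty semigroup does not fix $\sigma_0$, since $\langle x,F\psi\rangle\ne0$. Hence, for a suitable $T_0$, a test for the state $\psi$ at time $T_0$ fails with probability at least some $\pi_0>0$ in the faulty mode. In the nominal mode it fails with a probability $\epsilon$ that tends to $0$ with $\delta$.

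Repeat this test and stop at the first failure. The false alarm probability is at most $\epsilon/(\lambda T_0)$, and the delay is at most $T_0+T_0/\pi_0$.\eop

\subsection{Application to Two-level Quantum Systems}

Consider an atom in a thermal field, with $L_1=\sqrt{\gamma_-}\,\sigma_-$ and $L_2=\sqrt{\gamma_+}\,\sigma_+$, where $\gamma_->\gamma_+>0$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$.

First let the fault be an unknown field, $F_a=\sigma_a/2$ for $a=x,y,z$, and take $W=I$. Then
\begin{equation}\label{exC}
C=4\gamma_-+\tfrac14\big(\sqrt{\gamma_-}+\sqrt{\gamma_+}\big)^2 .
\end{equation}
To see this, note that admissibility and $S(R)=I$ force the anti-Hermitian part of $R_{a,0}$ to be $-i\sigma_a/2$. The remaining constraints are
\[
\Tr(L_j^\dagger M_{a,k})-\overline{\Tr(L_k^\dagger M_{a,j})}=i\Tr(\sigma_aL_j^\dagger L_k),\qquad M_{a,0}=0 .
\]
For $c=(1,i,0)^T$, the Cauchy--Schwarz inequality gives
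\[
V_{xx}+V_{yy}\ge c^\dagger Zc\ge\sum_{k\geq1}\Big|\sum_ac_a\Tr M_{a,k}\Big|^2=4\gamma_- .
\]
If $w$ is the excited population of $\rho$, it also gives
\[
V_{zz}\ge\sum_{k\geq1}\frac{|\Tr L_k^\dagger M_{z,k}|^2}{\Tr\rho L_k^\dagger L_k}\ge\frac{\gamma_-}{4w}+\frac{\gamma_+}{4(1-w)}\ge\tfrac14\big(\sqrt{\gamma_-}+\sqrt{\gamma_+}\big)^2 .
\]
Both bounds are attained together. Take $\rho$ diagonal with $w=\sqrt{\gamma_-}/(\sqrt{\gamma_-}+\sqrt{\gamma_+})$, and for $k=1,2$ put
\[
M_{a,k}=i\Tr(\sigma_aL_k)\,\rho\quad(a=x,y),\qquad M_{z,k}=\frac{i\Tr(\sigma_zL_k^\dagger L_k)}{2\Tr(\rho L_k^\dagger L_k)}\,L_k\rho .
\]
Then $Z$ is block diagonal and its $(x,y)$ block has eigenvalues $2\gamma_\pm$, so this block of $V$ can be taken to be $2\gamma_-I$. This proves (\ref{exC}).

The same computation gives the one-parameter constants $\gamma_-+\gamma_+$ for $x$ and for $y$, and $(\sqrt{\gamma_-}+\sqrt{\gamma_+})^2/4$ for $z$. Joint identification therefore costs exactly $2(\gamma_--\gamma_+)$ more than their sum. As $\gamma_+\to0$, the joint constant tends to $17\gamma_-/4$ and the sum to $9\gamma_-/4$.

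Next consider detection of the fault $h\sigma_y/2$, which is the one studied by Gao, Dong and Petersen (2016). Here $B=(Y+Y^\dagger)/2$ with $Y=\gamma_-^{-1/2}E_{10}-\gamma_+^{-1/2}E_{02}$. For every $\rho$, the matrices $Y$ and $Y^\dagger$ are orthogonal, with $\|Y\|_\rho^2=1/\gamma_+$ and $\|Y^\dagger\|_\rho^2=1/\gamma_-$. The rest of $\cK$ is spanned by $E_{12}$, $E_{21}$ and $E_{11}/\gamma_-+E_{22}/\gamma_+-E_{00}$. These are orthogonal to $Y$ and $Y^\dagger$ when $\rho$ is diagonal. Restricting (\ref{par}) to the span of $Y$ and $Y^\dagger$ thus gives an upper bound for all $\rho$, with equality for diagonal $\rho$. Integration yields
\[
J=\frac{\log(\gamma_-/\gamma_+)}{2(\gamma_--\gamma_+)} .
\]
This exceeds the optimal Fisher information rate $1/(\gamma_-+\gamma_+)$, by a factor that diverges as $\gamma_+\to0$. At $\gamma_+=0$ we have $\sigma_y\notin\cS$, and Proposition 4.1 gives a bounded delay at every false alarm level.

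\section{Conclusions}

This paper has determined the optimal constant for identifying a multiparameter fault in any finite-dimensional Markovian open quantum system or quantum channel, and the optimal rate for detecting a weak fault. Both are values of finite-dimensional convex programs. Both hold against every adaptive strategy, and both are approached by a pointer coupled to the probes before and after the evolution.

The results are asymptotic and assume ideal control and memory, so for restricted hardware they serve as benchmarks. Theorem 4.1 does not give the next order when $C=0$, and Theorem 4.2 gives the detection rate only to leading order in $h$. The corresponding limit for tracking a fault that keeps changing is a natural next problem.

\section*{Appendix}

\noindent\emph{Proof of Lemma 3.2.} Work in the momentum representation. There $Q=i\nabla_p$, and the initial wave function $\chi$ is a real Gaussian with momentum covariance $\Sigma^{-1}/4$. Put $\Omega=\im Z$, a real antisymmetric matrix. Let $\mathcal V$ be a Stinespring isometry of $\cN_\theta$. The final vector of the pointer, the probes and their environments is $\Psi(p)=\chi(p)\phi(p/\sqrt n)^{\otimes n}$, where
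\[
\phi(\kappa)=e^{-i\kappa\cdot X}\,\mathcal V\,e^{i\kappa\cdot\tilde X}\psi .
\]
The overlap
\[
g(\kappa',\kappa,\theta)=\langle\phi(\kappa'),\phi(\kappa)\rangle
=\big\langle\psi,e^{-i\kappa'\cdot\tilde X}\cN_\theta^*\big(e^{i\kappa'\cdot X}e^{-i\kappa\cdot X}\big)e^{i\kappa\cdot\tilde X}\psi\big\rangle
\]
is smooth. Its derivatives are bounded for all real $\kappa,\kappa'$ and all $\theta$ near $0$. Expanding the exponentials and using $\cN_\theta^*(I)=I$ and $\tilde X_a=\cN_0^*(X_a)$, we find
\begin{equation}\label{g}
g=1-i(\kappa-\kappa')\cdot S\theta+\kappa'^TZ\kappa-\tfrac12\kappa^TZ\kappa-\tfrac12\kappa'^TZ\kappa'+O\big((|\kappa|+|\kappa'|+|\theta|)^3\big).
\end{equation}

(a) Write $i\partial_a\phi=\beta_a\phi+\eta_a$, with $\eta_a\perp\phi$ and $\beta_a$ real. At $\kappa'=\kappa$ we have $\beta_a=i\partial_{\kappa_a}g$ and $\langle\eta_a,\eta_b\rangle=\partial_{\kappa'_a}\partial_{\kappa_b}g-\beta_a\beta_b$. So the Taylor coefficients in (\ref{g}) give
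\begin{equation}\label{beta}
\beta=S\theta+\Omega\kappa+O\big((|\kappa|+|\theta|)^2\big),\qquad\langle\eta_a,\eta_b\rangle=Z_{ab}+O(|\kappa|+|\theta|).
\end{equation}
For real $c$,
\[
c\cdot(Q-Su)\Psi=c\cdot\big(i\nabla\chi+(\sqrt n\,\beta-Su)\chi\big)\,\phi^{\otimes n}+\frac{\chi}{\sqrt n}\sum_{l=1}^n\phi^{\otimes(l-1)}\otimes(c\cdot\eta)\otimes\phi^{\otimes(n-l)} .
\]
The $n+1$ terms are mutually orthogonal. By (\ref{beta}), $\sqrt n\beta-Su=\Omega p+O((|p|+|u|)^2/\sqrt n)$. Since $\chi$ is real, it follows that for $|u|\le n^{1/5}$,
\[
\EE\,(Q-Su)(Q-Su)^T=\Sigma+\tfrac14\Omega\Sigma^{-1}\Omega^T+\re Z+O(n^{-1/10}).
\]
Put $A=V-\re Z$ and $\tilde\Omega=A^{-1/2}\Omega A^{-1/2}$. The inequality $A-i\Omega>0$ gives $A>0$ and $\|\tilde\Omega\|<1$. The choice
\[
\Sigma=\tfrac12A^{1/2}\Big(I+\sqrt{I-\tilde\Omega\tilde\Omega^T}\Big)A^{1/2}
\]
solves $\Sigma+\frac14\Omega\Sigma^{-1}\Omega^T=A$, which proves the first claim. The second follows from $\EE Q=\sqrt n\int\chi^2\beta\,dp$ and $\partial_\theta\beta(\kappa,0)=S+O(|\kappa|)$. All constants depend continuously on the data.

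(b) The kernel of $\varrho_n(u_n)$ is $\chi(p)\chi(p')g(p'/\sqrt n,p/\sqrt n,u_n/\sqrt n)^n$. By (\ref{g}) it converges pointwise to
\[
\varrho_u(p,p')=\chi(p)\chi(p')\exp\big(-i(p-p')\cdot Su+p'^TZp-\tfrac12p^TZp-\tfrac12p'^TZp'\big).
\]
Since $|g|\le1$, the convergence holds in Hilbert--Schmidt norm. The limit has trace one, so it also holds in trace norm. Relative entropy is lower semicontinuous and decreases under restriction to a subalgebra (Ohya and Petz, 1993). It therefore suffices to compare $\varrho_u$ with $\varrho_0$ on the algebra generated by $\tilde Q=Q-\Omega P$.

These observables satisfy $[\tilde Q_a,\tilde Q_b]=2i\Omega_{ab}$, and
\[
\Tr\big(e^{i\zeta\cdot\tilde Q}\varrho_u\big)=\int e^{-i\zeta^T\Omega p}\varrho_u(p-\zeta,p)\,dp=\exp\big(i\zeta\cdot Su-\tfrac12\zeta^T(\re Z+\Sigma)\zeta\big).
\]
The restricted state is thus Gaussian, with mean $Su$ and complex covariance $Z+\Sigma>0$. A real linear change of coordinates splits it into classical variables of unit variance and thermal modes with covariance
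\[
\begin{pmatrix}N+\frac12&\frac i2\\-\frac i2&N+\frac12\end{pmatrix},\qquad N>0 .
\]
A shift $x$ of the mean has relative entropy $x^2/2$ in the first case. In the second it has relative entropy
\[
\frac{|x|^2}2\log\Big(1+\frac1N\Big)=\frac{|x|^2}2\int_0^1\frac{ds}{N+s}.
\]
Both agree with the integral in (b), which is invariant under the change of coordinates and additive over the blocks.\eop

\noindent\emph{Proof of Lemma 3.4.} Let $\omega_\xi$ be the harmonic measure of the strip at $\xi$. It gives mass $1-\xi$ to the line $\re z=0$ and mass $\xi$ to the line $\re z=1$. Let $\mathcal U_\xi$ be the convex set of regular $\cK$-valued functions $U_1$ that are anti-Hermitian on $\re z=0$ and satisfy $U_1(\xi)+U_1(\xi)^\dagger=B$. Define
\[
\Delta(U_1)=\int(U_1-U_1(\xi))\,\Pi\,(U_1-U_1(\xi))^\dagger\,d\omega_\xi .
\]

\emph{Step 1.} We show that (\ref{fam}) is solvable with $\Lambda=h^2\ell$, for small $|h|$, whenever $U_1\in\mathcal U_\xi$ and $\Gamma(\Delta(U_1))<(1-\xi)\ell I$.

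Put $A_0=\ell E_{00}-\delta I$ and $A_1=(\Delta(U_1)-(1-\xi)A_0)/\xi$. For small $\delta>0$ we have the strict inequalities $A_0<\ell E_{00}$ and $\Gamma(A_1)<0$. Let $\Omega_1=U_1\Pi U_1^\dagger$, and let $f=A_j-\Omega_1$ on the line $\re z=j$. Since $U_1$ has the mean value property, $\int f\,d\omega_\xi=-\Omega_1(\xi)$.

Map the strip conformally onto the unit disc, sending $\xi$ to $0$. Then $f$ becomes a bounded function on the circle that is continuous except at two points. Given $\eta>0$, it has a Hermitian trigonometric polynomial minorant whose mean is within $\eta$ of the mean of $f$. Add the difference of the two means to this minorant and take the analytic completion. This yields a regular $U_2$ with
\[
U_2+U_2^\dagger\le f+\eta I\ \text{ on the boundary},\qquad U_2(\xi)+U_2(\xi)^\dagger=-\Omega_1(\xi).
\]
Uniformly on the strip,
\[
\Xi(hU_1+h^2U_2)=h(U_1+U_1^\dagger)+h^2(U_2+U_2^\dagger+\Omega_1)+O(h^3).
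\]
At $\xi$ this equals $hB+O(h^3)$. The derivative of $\Xi$ at $0$ maps onto the Hermitian matrices. By the implicit function theorem, adding a constant matrix of order $h^3$ gives a regular $U$ with $\Xi(U(\xi))=hB$ exactly.

On $\re z=0$ we have $\Xi(U)\le h^2(A_0+\eta I)+O(h^3)$. The map $\Gamma$ is positive and annihilates $U_1+U_1^\dagger$, so on $\re z=1$ we have $\Gamma(\Xi(U))\le h^2\Gamma(A_1+\eta I)+O(h^3)$. For small $\eta$, and then small $|h|$, these bounds imply (\ref{fam}).

\emph{Step 2.} The function
\[
\Tr\rho\,\Gamma(\Delta(U_1))=\int\|U_1-U_1(\xi)\|_\rho^2\,d\omega_\xi
\]
is convex in $U_1$ and affine in $\rho$, and the set of states is compact. By the minimax theorem (Fan, 1953), the infimum over $\mathcal U_\xi$ of the largest eigenvalue of $\Gamma(\Delta(U_1))$ equals
\begin{equation}\label{mm}
\max_\rho\ \inf_{U_1\in\mathcal U_\xi}\int\|U_1-U_1(\xi)\|_\rho^2\,d\omega_\xi .
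\end{equation}
It remains to show that (\ref{mm}), divided by $1-\xi$, has upper limit at most $J/2$ as $\xi\to1$. Every state $\rho$ is bounded above by $(1-\delta)^{-1}$ times the state $(1-\delta)\rho+\delta I/d$. We may therefore restrict attention to $\rho\ge\delta I/d$, and let $\delta\to0$ at the end.

\emph{Step 3.} Fix such a $\rho$. In the basis $B_a$, taking adjoints is complex conjugation of coordinates. Decompose $v=\sum_\mu v^\mu$ into generalized eigenvectors, $\bar Gv^\mu=e^\mu Gv^\mu$, with distinct real $\mu$. These vectors are $G$-orthogonal and satisfy $\overline{v^\mu}=v^{-\mu}$. The weights $a_\mu=(v^\mu)^\dagger Gv^\mu$ obey $a_{-\mu}=e^\mu a_\mu$, and (\ref{J}) becomes
\begin{equation}\label{Jmu}
J(\rho)=\sum_\mu a_\mu\int_0^1\frac{ds}{s+(1-s)e^{-\mu}}=\sum_\mu a_\mu\frac{\mu}{1-e^{-\mu}} ,
\end{equation}
where the last fraction is $1$ at $\mu=0$.

Let $U_1(z)$ have coordinates $\sum_\mu w_\mu(z)v^\mu$, with
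\[
w_\mu(z)=\frac{e^{\mu z/2}-1}{2\sinh(\mu\xi/2)}\quad(\mu\ne0),\qquad w_0=\tfrac12(w_\varepsilon+w_{-\varepsilon})
\]
for a small $\varepsilon>0$. Then $\overline{w_\mu(iy)}=-w_{-\mu}(iy)$ and $w_\mu(\xi)+w_{-\mu}(\xi)=1$, so $U_1\in\mathcal U_\xi$. The modulus of $e^{\mu z/2}$ is constant on each boundary line. Hence, for $\mu\ne0$,
\[
\frac1{1-\xi}\int|w_\mu-w_\mu(\xi)|^2\,d\omega_\xi=\varphi_\xi(\mu):=\frac{1-\xi+\xi e^\mu-e^{\mu\xi}}{4(1-\xi)\sinh^2(\mu\xi/2)} .
\]
By convexity, the corresponding quantity for $w_0$ is at most $\frac12(\varphi_\xi(\varepsilon)+\varphi_\xi(-\varepsilon))$. This tends to the continuous value $\varphi_\xi(0)=1/(2\xi)$ as $\varepsilon\to0$. So the infimum in (\ref{mm}) is at most $(1-\xi)\sum_\mu a_\mu\varphi_\xi(\mu)$.

On the compact set $\rho\ge\delta I/d$, the exponents $\mu$ and the sum $\sum a_\mu=v^TGv$ are bounded. As $\xi\to1$, uniformly for bounded $\mu$,
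\[
\varphi_\xi(\mu)\to\varphi_1(\mu)=\frac{1-e^\mu+\mu e^\mu}{4\sinh^2(\mu/2)},\qquad\text{and}\qquad
\varphi_1(\mu)+e^\mu\varphi_1(-\mu)=\frac{\mu}{1-e^{-\mu}} .
\]
Using $a_{-\mu}=e^\mu a_\mu$ and (\ref{Jmu}), we conclude that $\sum_\mu a_\mu\varphi_1(\mu)=J(\rho)/2\le J/2$. This proves the bound required in Step 2, and Step 1 completes the proof.\eop

\section*{References}
\small
\begin{description}\itemsep0pt
\item Albarelli, F., and Demkowicz-Dobrza\'nski, R. (2022). Probe incompatibility in multiparameter noisy quantum metrology. \emph{Phys. Rev. X}, 12, 011039.
\item Albarelli, F., Friel, J. F., and Datta, A. (2019). Evaluating the Holevo Cram\'er--Rao bound for multiparameter quantum metrology. \emph{Phys. Rev. Lett.}, 123, 200503.
\item Arthurs, E., and Kelly, J. L. (1965). On the simultaneous measurement of a pair of conjugate observables. \emph{Bell Syst. Tech. J.}, 44,  725--729.
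\item Attal, S., and Pautrat, Y. (2006). From repeated to continuous quantum interactions. \emph{Ann. Henri Poincar\'e}, 7, 59--104.
\item Beigi, S. (2013). Sandwiched R\'enyi divergence satisfies data processing inequality. \emph{J. Math. Phys.}, 54, 122202.
\item Bouten, L., van Handel, R., and James, M. R. (2007). An introduction to quantum filtering. \emph{SIAM J. Control Optim.}, 46, 2199--2241.
\item Davis, E., Bentsen, G., and Schleier-Smith, M. (2016). Approaching the Heisenberg limit without single-particle detection. \emph{Phys. Rev. Lett.}, 116, 053601.
\item Demkowicz-Dobrza\'nski, R., Czajkowski, J., and Sekatski, P. (2017). Adaptive quantum metrology under general Markovian noise. \emph{Phys. Rev. X}, 7, 041009.
\item Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA}, 39, 42--47.
\item Fang, K., Fawzi, O., Renner, R., and Sutter, D. (2020). Chain rule for the quantum relative entropy. \emph{Phys. Rev. Lett.}, 124, 100501.
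\item Fanizza, M., Hirche, C., and Calsamiglia, J. (2023). Ultimate limits for quickest quantum change-point detection. \emph{Phys. Rev. Lett.}, 131, 020602.
\item Gao, M., Ji, Z., and Liu, C. (2026). Quantum channel Stein's lemma with an exponential strong converse. arXiv:2609.27196.
\item Gao, Q., Dong, D., and Petersen, I. R. (2016). Fault tolerant quantum filtering and fault detection for quantum systems. \emph{Automatica}, 71, 125--134.
\item Gill, R. D., and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 59--79.
\item G\'orecki, W., Zhou, S., Jiang, L., and Demkowicz-Dobrza\'nski, R. (2020). Optimal probes and error-correction schemes in multi-parameter quantum metrology. \emph{Quantum}, 4, 288.
\item Hayashi, M., and Ouyang, Y. (2024). Finding the optimal probe state for multiparameter quantum metrology using conic programming. \emph{npj Quantum Inf.}, 10, 111.
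\item Hiai, F., and Petz, D. (1991). The proper formula for relative entropy and its asymptotics in quantum probability. \emph{Commun. Math. Phys.}, 143, 99--114.
\item Holevo, A. S. (1982). \emph{Probabilistic and Statistical Aspects of Quantum Theory}. North-Holland.
\item Kahn, J., and Gu\c{t}\u{a}, M. (2009). Local asymptotic normality for finite dimensional quantum systems. \emph{Commun. Math. Phys.}, 289, 597--652.
\item Katariya, V., and Wilde, M. M. (2021). RLD Fisher information bound for multiparameter estimation of quantum channels. \emph{New J. Phys.}, 23, 073040.
\item Kurdzia{\l}ek, S., G\'orecki, W., Albarelli, F., and Demkowicz-Dobrza\'nski, R. (2023). Using adaptiveness and causal superpositions against noise in quantum metrology. \emph{Phys. Rev. Lett.}, 131, 090801.
\item Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inf. Theory}, 44, 2917--2929.
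\item Ohya, M., and Petz, D. (1993). \emph{Quantum Entropy and Its Use}. Springer.
\item Salzmann, R., Lami, L., Plenio, M. B., and Huelga, S. F. (2026). Discriminating Lindbladian dynamics. arXiv:2610.03629.
\item Schmitt, L., and Sutter, D. (2026). The regularized channel R\'enyi divergence is continuous. arXiv:2609.29885.
\item Shiryaev, A. N. (1963). On optimum methods in quickest detection problems. \emph{Theory Probab. Appl.}, 8, 22--46.
\item Wan, K., and Lasenby, R. (2022). Bounds on adaptive quantum metrology under Markovian noise. \emph{Phys. Rev. Research}, 4, 033092.
\item Wang, J., and Yang, Y. (2026). Continuity of regularized channel R\'enyi divergences. arXiv:2609.28635.
\item Xu, Y., and Fang, K. (2026). Finite attainment and efficient computation of regularized quantum channel relative entropy. arXiv:2611.02425.
\item Yamagata, K., Fujiwara, A., and Gill, R. D. (2013). Quantum local asymptotic normality based on a new quantum likelihood ratio. \emph{Ann. Statist.}, 41, 2197--2217.
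\item Zhou, S., and Jiang, L. (2020). Optimal approximate quantum error correction for quantum metrology. \emph{Phys. Rev. Research}, 2, 013235.
\item Zhou, S., and Jiang, L. (2021). Asymptotic theory of quantum channel estimation. \emph{PRX Quantum}, 2, 010343.
\item Zhou, S., Zhang, M., Preskill, J., and Jiang, L. (2018). Achieving the Heisenberg limit in quantum metrology using quantum error correction. \emph{Nat. Commun.}, 9, 78.
\end{description}

\end{document}
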